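\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Lo}{\mathbb L}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[El Soufi's eigenvalue inequalities]{An elementary proof of El Soufi's inequalities for Schr\"odinger operators on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Soufi proved that, for a family of Schr\"odinger operators with curvature potentials, geodesic spheres maximize the two lowest eigenvalues among closed surfaces of given area in a space form. We give a short self-contained proof, valid in every genus and codimension and including the equality cases. The extrinsic estimates come from one orthogonal decomposition in Minkowski space. The dependence on the genus, previously imported from Brill--Noether theory, comes from the maximum principle.
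\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Laplacians penalized by curvature govern the stability of interfaces and the motion of quantum particles confined to thin layers. One expects the sphere to be extremal for their lowest eigenvalues. A general result of this kind was obtained by El Soufi \cite{E}, and the purpose of this paper is to prove it by simpler means.

Throughout, $M$ is a closed connected surface and $X:M\to N^n(c)$ is a $C^2$ immersion into the simply connected space form of curvature $c$. We write $-\Delta_X$ for the Laplacian of the induced metric, $K_X$ for its curvature, $h_X$ for the second fundamental form and $H_X=\frac12\operatorname{trace}h_X$. Given real numbers $\alpha$ and $\beta$, let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of
$$L_{X,\alpha,\beta}=-\Delta_X-(\alpha|h_X|^2+\beta|H_X|^2).$$

When $\alpha=\beta=0$, the sphere maximizes $\lambda_2$ among surfaces of genus zero and given area (Hersch \cite{H}), while in higher genus the upper bounds grow with the genus \cite{YY,LY,EI1}. For the potentials $-|h_X|^2$ and $-2|H_X|^2$, the sphere is a maximizer whatever the topology (see \cite{HL,EI4}). Harrell \cite{Ha} treated nonnegative quadratic penalizations for surfaces of genus zero in $\R^3$, and Harrell and Loss \cite{HL} asked about interpolating between $0$ and $-|h_X|^2$. El Soufi's answer is the following. It gathers Theorems 1, 2 and 3 and Proposition 1 of \cite{E}.

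\begin{theorem}[El Soufi]\label{main}
Let $X:M\to N^n(c)$ have genus $\gamma$ and area $a$, let $S(a)$ be a geodesic sphere of area $a$ in $N^3(c)$, and suppose that $4\alpha+\beta\ge0$.

\noindent (I) With $\varepsilon=2$ for orientable $M$ and $\varepsilon=1$ for non-orientable $M$,
\begin{equation}\label{l1}
\lambda_1(L_{X,\alpha,\beta})\le\lambda_1(L_{S(a),\alpha,\beta})-\frac{4\pi\varepsilon}{a}\alpha\gamma .
\end{equation}
When $4\alpha+\beta>0$, equality holds exactly when $X(M)$ is a totally umbilic $2$-sphere. When $4\alpha+\beta=0$ and $\alpha\ne0$, it holds exactly when $K_X$ is constant.

\noindent (II) Suppose that $M$ is orientable and that either
\begin{enumerate}
\item[i)] $\gamma=0$, or
\item[ii)] $\gamma$ is even, $\alpha\ge0$ and $8\alpha+\beta\ge2$, or
\item[iii)] $\gamma$ is odd, $\alpha\ge0$ and $4\frac{2\gamma+1}{\gamma+1}\alpha+\beta\ge2$.
\end{enumerate}
Then
\begin{equation}\label{l2}
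\lambda_2(L_{X,\alpha,\beta})\le\lambda_2(L_{S(a),\alpha,\beta}).
\end{equation}
When $\gamma=0$ and $4\alpha+\beta>0$, equality holds exactly when $X(M)$ is a totally umbilic $2$-sphere. When $\gamma\ge1$ and the last inequality in ii) or iii) is strict, so is (\ref{l2}).
\end{theorem}

The proof in \cite{E} combines four outside results, which carry its difficulty:
\begin{enumerate}
\item[(a)] the Willmore--Chen inequality with its equality case \cite{C};
\item[(b)] the conformal invariance of the Willmore integral, together with the conformal area of Li and Yau \cite{LY} and its universal lower bound;
\item[(c)] the estimate of $\lambda_2(-\Delta_X+q)$ by the conformal area \cite{EI2}, which rests on Hersch's topological argument;
\item[(d)] the upper bound for the conformal area \cite{EI1}, which rests on the existence of a nonconstant meromorphic function of degree at most $(\gamma+3)/2$.
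\end{enumerate}
The deepest of these is the existence statement in (d). Meis \cite{M} obtained it from Teichm\"uller theory, and Kempf \cite{K} and Kleiman and Laksov \cite{KL} from intersection theory on the Jacobian. Later proofs use ample vector bundles \cite{FL} or degenerations of curves \cite{O}.

We assume none of (a)--(d), and the conformal area does not appear. Both (a) and (b) are replaced by computing the length of a constant vector in a frame attached to the surface (Lemma \ref{will}). In place of (c), we minimize a function on a hyperboloid (Lemma \ref{trial}). The degree bound in (d) is deduced from the Riemann--Roch formula by the Cauchy--Schwarz inequality and the maximum principle (Lemma \ref{degree}). Part (II) then follows from one inequality, with no discussion of the size of $4\alpha+\beta$.

\begin{remark}
The trial functions are still those of \cite{H,YY,LY,EI2}, and the conclusions of the three lemmas are known. The simplification lies in their proofs, whose antecedents are as follows.
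\begin{itemize}
\item The light cone model is classical; see \cite{B} for its use with the Willmore integral and \cite{PR} with eigenvalues. Identity (\ref{key}) below unites the conformal change formula used in \cite{EI3,EI4} and Simon's monotonicity identity \cite{S}.
\item The functional minimized in Lemma \ref{trial} is due to Douady and Earle \cite{DE}. For its use as a substitute for Hersch's argument, see \cite{MZ,L}.
\item The work closest to Lemma \ref{degree} is that of Fulton, Harris and Lazarsfeld \cite{FHL}. Using the theory of ample bundles, they show that a two-parameter family of pencils forces a pencil of lower degree. Our argument is an elementary counterpart of this principle, in the spirit of Griffiths' study of norms of sections of positive bundles \cite{G}. We do not know of an earlier occurrence of it.
\end{itemize}
\end{remark}

\section{Proof of the result}

Integrals over $M$ refer to the induced area element. We set
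$$t=4\alpha+\beta,\qquad q_X=-\alpha|h_X|^2-\beta|H_X|^2,\qquad \W=\int_M(|H_X|^2+c).$$
The sphere $S(a)$ is umbilic and has curvature $4\pi/a$, so the numbers $\Lambda_i=\lambda_i(L_{S(a),\alpha,\beta})$ are
$$\Lambda_1=-(2\alpha+\beta)\Big(\frac{4\pi}a-c\Big),\qquad \Lambda_2=\Lambda_1+\frac{8\pi}a.$$
If $ca>4\pi$ there is no such sphere, and the theorem holds with these formulas as definitions. The Gauss equation $|h_X|^2=4|H_X|^2+2c-2K_X$ and the Gauss--Bonnet formula $\int_MK_X=2\pi(2-\varepsilon\gamma)$ give
\begin{equation}\label{mean}
\int_Mq_X=a\Lambda_1-4\pi\varepsilon\alpha\gamma-t(\W-4\pi).
\end{equation}
(For a $C^2$ immersion, $K_X$ is the continuous function given by the Gauss equation, and Gauss--Bonnet follows by smooth approximation.)

Let $\Lo^{n+2}$ be Minkowski space, with $\langle y,y\rangle=-y_0^2+y_1^2+\dots+y_{n+1}^2$, and let
$$\mathcal C=\{\langle y,y\rangle=0,\ y_0>0\},\qquad \mathcal H=\{\langle y,y\rangle=-1,\ y_0>0\}.$$
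Every nonempty section $\{y\in\mathcal C:\langle y,e\rangle=-1\}$ with $\langle e,e\rangle=-c$ is a copy of $N^n(c)$. Indeed, in suitable Lorentz coordinates the cutting hyperplane is $y_0=c^{-1/2}$, $y_0+y_{n+1}=1$ or $y_{n+1}=|c|^{-1/2}$, according as $c>0$, $c=0$ or $c<0$. The normal plane at $y$ is spanned by $y$ and $e$. Differentiating the two defining equations twice shows that the section is umbilic in $\Lo^{n+2}$, with second fundamental form $\langle\cdot,\cdot\rangle(e-cy)$. We regard $X$ as a map into such a section.

\begin{lemma}\label{will}
(i) For every $p\in\mathcal H$, one has $\int_M\langle p,X\rangle^{-2}\le\W$.

\noindent (ii) One has $\W\ge4\pi$, and equality forces $X$ to be a diffeomorphism onto a totally umbilic $2$-sphere.
\end{lemma}

\begin{proof}
The vectors $X$ and $Z:=\frac12\Delta_XX=H_X+e-cX$ are normal to the surface, and
$$\langle X,X\rangle=0,\qquad\langle X,Z\rangle=-1,\qquad\langle Z,Z\rangle=|H_X|^2+c.$$
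Together with the tangent plane at $x\in M$, they span a space $E_x$ of signature $(3,1)$, so $E_x^\perp$ is Euclidean. Fix any $p\in\Lo^{n+2}$, let $p^\perp$ be its component in $E_x^\perp$, and put $\rho=-\langle p,X\rangle$. Taking scalar products with $X$, $Z$ and the tangent vectors, one checks that
$$p=p^\perp-dX(\nabla\rho)+\rho Z+\big(\rho\langle Z,Z\rangle+\tfrac12\Delta_X\rho\big)X.$$
Hence $\langle p,p\rangle=|p^\perp|^2+|\nabla\rho|^2-\rho\Delta_X\rho-\rho^2\langle Z,Z\rangle$. Where $\rho>0$, this reads
\begin{equation}\label{key}
|H_X|^2+c+\Delta_X\log\rho=\frac{|p^\perp|^2-\langle p,p\rangle}{\rho^2}.
\end{equation}
For $p\in\mathcal H$ we have $\rho>0$ everywhere, and integration gives (i).

Now take $p\in X(M)$. Then $\rho=\frac12\langle X-p,X-p\rangle$ is positive outside the finite set $X^{-1}(p)$. In coordinates $z$ centered at a point of this set and orthonormal there, $\rho=\frac12|z|^2+O(|z|^3)$ and $\nabla\rho=z+O(|z|^2)$. So the flux of $\nabla\log\rho$ out of the disc $|z|\le r$ tends to $4\pi$ as $r\to0$. Integrating (\ref{key}) outside these discs, we get in the limit
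$$\W=4\pi\,\#X^{-1}(p)+\int_M\frac{|p^\perp|^2}{\rho^2}\ge4\pi .$$

If $\W=4\pi$, then $p\in E_x$ for all $p\in X(M)$ and $x\in M$. Fixing $x$, we find that $X$ takes its values in $E_x\cap N^n(c)$. This is a hyperplane section of the light cone of $E_x\cong\Lo^4$, hence an umbilic copy of some $N^2(c')$. As $M$ is compact, $X$ is a covering of this simply connected surface. Thus $X$ is a diffeomorphism and the surface is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (I)]
The Rayleigh quotient of the function $1$ gives $a\lambda_1(L_{X,\alpha,\beta})\le\int_Mq_X$. Equality means that $1$ is a first eigenfunction, that is, that $q_X$ is constant. Now (\ref{l1}) follows from (\ref{mean}) and Lemma \ref{will}(ii).

If $t>0$, equality forces $\W=4\pi$, so $X(M)$ is a totally umbilic sphere. Conversely, an immersion onto such a sphere is a covering, hence an isometry onto a copy of $S(a)$, and equality holds in both (\ref{l1}) and (\ref{l2}). If $t=0$, then $q_X=2\alpha(K_X-c)$, and equality holds exactly when this function is constant.
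\end{proof}

For the second eigenvalue we need a holomorphic map of small degree. An oriented $M$ is a Riemann surface through its isothermal coordinates, which exist and are $C^1$ since the metric is $C^1$. We use the following textbook facts.
\begin{enumerate}
\item[(F1)] (Hodge, Riemann--Roch.) The space $\Omega$ of antiholomorphic $1$-forms has complex dimension $\gamma$, and $\vartheta\mapsto\vartheta^{0,1}$ identifies it with the space $H^1(M,\R)$ of real harmonic $1$-forms. The $\bar\partial$-operator of a holomorphic line bundle of degree $d$ is Fredholm from $W^{2,2}$ to $W^{1,2}$, of index $d+1-\gamma$. In particular, nonconstant meromorphic functions exist.
\item[(F2)] In a continuous family of Fredholm operators, the dimension of the kernel is upper semicontinuous, and the kernel varies continuously on any set where this dimension is constant.
\item[(F3)] If a holomorphic map between Hilbert spaces has, at some point, a Fredholm differential of positive index, then the map is constant along some nonconstant holomorphic disc centered at that point. (The implicit function theorem reduces this to finitely many equations in a larger number of unknowns, and an analytic germ of positive dimension contains a parametrized curve.)
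\end{enumerate}

\begin{lemma}\label{degree}
Let $f:M\to\Sp^2$ be a nonconstant holomorphic map of least degree $d$. Then $2d\le\gamma+3$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the line bundle of the polar divisor of $f$. Give it a Hermitian metric, and let $(\cdot,\cdot)$ be the $L^2$ product, linear in the first variable. Fix $x_0\in M$ and identify the fiber at $x_0$ with $\C$. For $\omega\in\Omega$, the operator $\bar\partial+\omega$ is another holomorphic structure of degree $d$ on $\mathcal L$; let $V_\omega$ be its kernel. The set $\Sigma=\{\omega:\dim V_\omega\ge2\}$ contains $0$.

Two independent elements of $V_\omega$ cannot both vanish at $x_0$, since their quotient would be a nonconstant meromorphic function with fewer than $d$ poles. So for $\omega\in\Sigma$ we have $\dim V_\omega=2$, and we may define
$$\nu(\omega)=\min\{\|s\|:\ s\in V_\omega,\ s(x_0)=1\}.$$
By (F2), $\Sigma$ is closed and $\nu$ is continuous. If $\vartheta$ is a real harmonic form with periods in $2\pi\mathbb Z$, multiplication by $\exp(-i\int_{x_0}^x\vartheta)$ maps $V_\omega$ onto $V_{\omega+i\vartheta^{0,1}}$, preserving norms and values at $x_0$. Thus $\Sigma$ and $\nu$ are periodic under a full lattice of $\Omega$, and $\nu$ attains its \emph{maximum} at some $\omega_0$.

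Let $s_0$ realize $\nu(\omega_0)$, and let $\sigma_0\in V_{\omega_0}$ be a unit vector vanishing at $x_0$. By minimality, $(s_0,\sigma_0)=0$. So $(\omega_0,s_0,\sigma_0)$ solves the holomorphic system
\begin{equation}\label{system}
\begin{gathered}
(\bar\partial+\omega)s=0,\qquad(\bar\partial+\omega)\sigma=0,\\
s(x_0)=1,\quad\sigma(x_0)=0,\quad(s,\sigma_0)=0,\quad(\sigma,\sigma_0)=1,\quad(\sigma,s_0)=0,
\end{gathered}
\end{equation}
with unknowns $\omega\in\Omega$ and $s,\sigma\in W^{2,2}(\mathcal L)\subset C^0(\mathcal L)$. Its linearization has index
$$\gamma+2(d+1-\gamma)-5=2d-\gamma-3.$$

Suppose this number is positive. By (F3), there is a nonconstant holomorphic disc of solutions $(\omega,s,\sigma)$ centered at $(\omega_0,s_0,\sigma_0)$. At each point of the disc, $s$ and $\sigma$ are independent. Hence $\omega\in\Sigma$, and $\nu(\omega)$ is realized by some $s'\in s+\C\sigma$. The last equation of (\ref{system}) gives $(s,s_0)=(s',s_0)$, so that
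$$|(s,s_0)|\le\nu(\omega)\|s_0\|\le\|s_0\|^2,$$
with equality at the center. By the maximum principle, the holomorphic function $(s,s_0)$ is identically $\|s_0\|^2$. Therefore
$$\|s'-s_0\|^2=\nu(\omega)^2-\|s_0\|^2\le0 .$$
So $s_0=s'$ lies in both $V_\omega$ and $V_{\omega_0}$, which gives $(\omega-\omega_0)s_0=0$ and $\omega=\omega_0$. The first four scalar equations of (\ref{system}) then give $s=s_0$ and $\sigma=\sigma_0$. The disc is constant, a contradiction.
\end{proof}

Trial functions come from maps $Y$ into the light cone of a Minkowski space of any dimension. We write $|dY|^2$ for the trace of $\langle dY,dY\rangle$.

\begin{lemma}\label{trial}
Let $Y:M\to\mathcal C$ be a $C^1$ map under which every ray has a finite preimage, and let $q$ be continuous on $M$. There is $p\in\mathcal H$ such that
$$a\,\lambda_2(-\Delta_X+q)\le\int_M\frac{|dY|^2}{\langle p,Y\rangle^2}+\int_Mq .$$
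\end{lemma}

\begin{proof}
Since $\langle Y,Y\rangle=\langle Y,dY\rangle=0$, we have $|d(\varphi Y)|^2=\varphi^2|dY|^2$ for every $C^1$ function $\varphi$. So we may assume that $Y=(1,\phi)$ with $|\phi|=1$. Let $u\ge0$ be a first eigenfunction with $\int_Mu=1$, and put
$$\rho_p=-\langle p,Y\rangle,\qquad F(p)=\int_Mu\log\rho_p\qquad(p\in\mathcal H).$$
If $p=(\cosh r,\xi\sinh r)$ with $r\ge0$ and $|\xi|=1$, then
$$e^r\rho_p=\tfrac14\big(e^{2r}|\phi-\xi|^2+|\phi+\xi|^2\big)\ge1 .$$
The fibers of $\phi$ have measure zero. By compactness of the sphere, there is $\delta>0$ such that, for every $\xi$, the set $\{|\phi-\xi|\ge2\delta\}$ carries at least $\frac23$ of the mass of $u$. Hence $F(p)+r\ge\frac23(2r+2\log\delta)$. Thus $F\to+\infty$ as $r\to\infty$, and $F$ has a minimum point $p$.

Choose Lorentz coordinates in which $p=(1,0,\dots,0)$, and write $Y/\rho_p=(1,\psi)$. Then $|\psi|=1$, $|d\psi|^2=|dY|^2/\rho_p^2$, and the equation $dF(p)=0$ says that $\int_Mu\psi=0$. Each component of $\psi$ therefore satisfies $\lambda_2\int_M\psi_i^2\le\int_M(|d\psi_i|^2+q\psi_i^2)$. Summing over $i$ proves the lemma.
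\end{proof}

\begin{proposition}\label{bound}
If $M$ is orientable and $k$ is the integer part of $\frac{\gamma+1}2$, then
\begin{equation}\label{master}
a\big(\lambda_2(L_{X,\alpha,\beta})-\Lambda_2\big)\le2\mu-t(\W-4\pi)-8\pi\alpha\gamma,
\end{equation}
where $\mu=\min\{\W-4\pi,\ 4\pi k\}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{trial} twice, with $q=q_X$. For $Y=X$ we have $|dX|^2=2$, so the first integral is at most $2\W$ by Lemma \ref{will}(i). For $Y=(1,f)$, with $f$ as in Lemma \ref{degree}, $|dY|^2$ is twice the Jacobian of $f$. Writing $p=(\cosh r,\xi\sinh r)$ and changing variables, we find that the first integral equals
$$2d\int_{-1}^1\frac{2\pi\,d\tau}{(\cosh r-\tau\sinh r)^2}=8\pi d\le8\pi(k+1).$$
Hence $a\lambda_2(L_{X,\alpha,\beta})\le8\pi+2\mu+\int_Mq_X$, and (\ref{mean}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (II)]
If $\gamma=0$, then $\mu=0$ and the right side of (\ref{master}) is $-t(\W-4\pi)\le0$. When $t>0$, equality forces $\W=4\pi$, and Lemma \ref{will}(ii) applies. The converse was noted in the proof of (I).

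If $\gamma\ge1$, then $\mu>0$ by Lemma \ref{will}(ii). Since $t$ and $\alpha$ are nonnegative, $\W-4\pi\ge\mu$ and $4\pi\ge\mu/k$, inequality (\ref{master}) gives
$$a\big(\lambda_2(L_{X,\alpha,\beta})-\Lambda_2\big)\le\mu\Big(2-t-\frac{2\gamma}k\alpha\Big).$$
The number $t+\frac{2\gamma}k\alpha$ equals $8\alpha+\beta$ for even $\gamma$ and $4\frac{2\gamma+1}{\gamma+1}\alpha+\beta$ for odd $\gamma$. This proves (\ref{l2}) and its strict form.
\end{proof}

\begin{remark}
In genus zero, which is the case of the question of Harrell and Loss, Lemmas \ref{will} and \ref{degree} can be skipped. There $f$ has degree one, and Gauss--Bonnet gives $\W-4\pi=\frac12\int_M(|h_X|^2-2|H_X|^2)$, whose integrand is nonnegative and vanishes exactly at umbilic points. It then suffices to combine (\ref{mean}) with Lemma \ref{trial} for $Y=(1,f)$.
\end{remark}

\end{document}
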